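\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\H{\mathcal H}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\LL{\mathsf L}
\def\DD{\mathcal D}
\def\e{\varepsilon}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Ker}{Ker}
\newcommand\res{\mathbin{\llcorner}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\title[The sharp density exponent for anisotropic varifolds]{Superpositions of rectifiable varifolds and the sharp density exponent for anisotropic surface energies}
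\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Philippis, De Rosa and Ghiraldin showed that, under the atomic condition, a $d$-varifold with locally bounded anisotropic first variation is rectifiable where its lower $d$-dimensional density is positive. Under a quadratic form of that condition, we prove that the varifold is an integral of rectifiable varifolds wherever its lower $s$-dimensional density is positive for some $s<d+1$. In codimension one no density assumption is needed. In higher codimension the threshold $d+1$ is sharp for every autonomous integrand other than the area of a scalar product. Both positive results fail under the atomic condition alone.
\end{abstract}

\maketitle

\section{Introduction}

The rectifiability theorem of Allard \cite{All72} describes the part of a varifold with locally bounded first variation which has positive $d$-dimensional density. The same is true of its anisotropic version, due to De Philippis, De Rosa and Ghiraldin \cite{DDG}. In this paper we study, for anisotropic integrands, the part where this density vanishes.

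Let $\Omega\subset\R^n$ be open, $1\le d<n$, and let $F:\Omega\times G(n,d)\to(0,\infty)$ be of class $C^1$. The first variation of the energy $\int F\,dV$ at a $d$-varifold $V$ has the form
\[
\delta_FV(g)=\int\big[d_xF(x,T)\cdot g(x)+B_F(x,T):Dg(x)\big]\,dV(x,T).
\]
We write $V\in\mathscr V_F(\Omega)$ if $\delta_FV$ is a Radon measure. For a probability measure $\mu$ on $G(n,d)$ set $A_x(\mu)=\int B_F(x,T)\,d\mu(T)$. The \emph{atomic condition} $(AC)$ asks that $A_x(\mu)$ have rank at least $d+1$ unless $\mu$ is a Dirac mass. By \cite[Theorem 1.2]{DDG}, it implies that every $V\in\mathscr V_F(\Omega)$ is rectifiable on the set where the lower density $\Theta^d_*(\cdot,V)$ is positive, and for autonomous $F$ it is necessary for this. The lower density was replaced by the upper one in \cite[Proposition 3.1]{ADHR}, and quantitative mass bounds were obtained in \cite{DGPR}. These results concern sets of $\sigma$-finite $\H^d$ measure.

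On larger sets rectifiability is false, as a Cantor family of parallel planes shows. The natural substitute is the following. We say that $V$ is a \emph{superposition of rectifiable varifolds}, or briefly a \emph{superposition}, if
\[
V=\int_I V_\iota\,d\lambda(\iota)
\]
for a $\sigma$-finite measure space $(I,\lambda)$ and a measurable family of $d$-rectifiable varifolds $V_\iota$. Such a $V$ gives no mass to any purely $d$-unrectifiable Borel set, whatever its dimension. Its restriction to a Borel set of $\sigma$-finite $\H^d$ measure is rectifiable.

\begin{question}
For which $s\ge d$ is every $V\in\mathscr V_F(\Omega)$ a superposition on $\{\Theta^s_*(\cdot,V)>0\}$? Can the density assumption be removed?
\end{question}

For $d\ge2$ this does not follow from the decomposition of vector fields into curves \cite{Smi}. Indeed, Schioppa \cite{Sch} constructed normal currents with purely $2$-unrectifiable support. We use a quantitative form of $(AC)$. Let $\sigma_1\ge\dots\ge\sigma_n$ denote the singular values of a matrix.

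\begin{definition}\label{d:qac}
A positive integrand $F\in C^{1,1}_{\rm loc}(\Omega\times G(n,d))$ satisfies the \emph{quadratic atomic condition} $(QAC)$ if for every compact $K\subset\Omega$ there is $c>0$ such that
\[
\sigma_{d+1}\big(A_x(\mu)\big)\ge c\int\!\!\int|T-S|^2\,d\mu(T)\,d\mu(S)
\]
for all $x\in K$ and all probability measures $\mu$ on $G(n,d)$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{t:main}
Let $F$ satisfy $(QAC)$ and let $V\in\mathscr V_F(\Omega)$.
\begin{itemize}
\item[(i)] For every $s<d+1$, the restriction of $V$ to $\{\Theta^s_*(\cdot,V)>0\}\times G(n,d)$ is a superposition of rectifiable varifolds. More generally, this holds on the set of those $x$ for which there is $\theta>1/2$ with
\begin{equation}\label{e:gauge}
\|V\|(B_r(x))\ge r^{d+1}\exp\big(|\log r|^\theta\big)\qquad\text{for all small }r.
\end{equation}
\item[(ii)] If $d=n-1$, then $V$ itself is a superposition of rectifiable varifolds.
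\end{itemize}
\end{theorem}

The case $s=d$ of (i) is the conclusion of \cite[Theorem 1.2]{DDG}. Condition $(QAC)$ follows from the hypotheses used in the anisotropic regularity theory \cite{DT,DFT}. The weaker of these is the quadratic exposed condition of \cite{JKL}: for every $S$ there is a matrix $N_S$ with $|N_S|=1$, $N_SS=0$ and $B_F(T):N_S\ge c|T-S|^2$. Given $\mu$, choose $S$ so that $A(\mu)S^\perp$ has operator norm $\sigma_{d+1}(A(\mu))$. Then
\[
c\int|T-S|^2d\mu(T)\le A(\mu):N_S=\big(A(\mu)S^\perp\big):N_S\le\sqrt n\,\sigma_{d+1}(A(\mu)),
\]
which gives $(QAC)$. Thus Theorem \ref{t:main} covers a $C^2$ neighbourhood of the area \cite{DT}, the $\ell^q$ and axisymmetric examples of \cite{DFT}, and all uniformly convex $C^{1,1}$ integrands in codimension one.

In higher codimension the range of $s$ is optimal for each genuinely anisotropic autonomous integrand.

\begin{theorem}\label{t:sharp}
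Let $d\le n-2$ and let $F\in C^1(G(n,d))$ be positive. Assume that $F$ is not the area integrand of a scalar product on $\R^n$. Then there are $W\in G(n,d+1)$ and a finitely supported probability measure $\mu$ on $G(n,d)$, none of whose planes lies in $W$, such that $V=(\H^{d+1}\res W)\otimes\mu$ satisfies $\delta_FV=0$. In particular $\Theta^{d+1}(\cdot,V)=1$ on $W$, and $V$ is not a superposition.
\end{theorem}

This may be compared with Allard's characterization of the area through the monotonicity formula \cite{All74}. Finally, some strengthening of $(AC)$ is unavoidable. Recall that in codimension one $(AC)$ means strict convexity \cite[Theorem 1.3]{DDG}.

\begin{theorem}\label{t:ac}
For $n=3$ and $d=2$ there are a smooth, autonomous, strictly convex integrand $F$, a varifold $V$ with $\delta_FV=0$, and $s<3$, such that $V$ is not a superposition on $\{\Theta^s_*(\cdot,V)>0\}$.
\end{theorem}

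We do not claim that $(QAC)$ is necessary. For $d\le n-2$ we also leave open whether \eqref{e:gauge} can be relaxed to $\Theta_*^{d+1}(x,V)=\infty$.

Let us outline the proof of Theorem \ref{t:main}. We regularize $V$ by the heat flow, as Gennaioli and Rindler \cite{GR} do for PDE-constrained measures. From \cite{DGPR} we borrow the way in which a lower bound on a singular value controls a renormalized entropy. Here, however, the singular value $\sigma_{d+1}$ degenerates together with the tilt excess $e$. The main new estimate, Lemma \ref{l:key}, uses two Jacobian cancellations to control the degenerate direction with any weight $e^\kappa$, $\kappa>1/2$. What matters is that $\kappa<1$ is allowed. Under \eqref{e:gauge} this forces $e$ to decay faster than $1/|\log r|$, and we can then build the surfaces by a random dyadic construction. In codimension one the same estimate shows that the singular part of $V$ comes from the derivative of a $BV$ map.

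\section{Notation and preliminary results}\label{s:not}

We identify a plane with the orthogonal projection onto it. The transpose of $A$ is $A^*$, $A:B=\tr A^*B$, and $\|V\|$ is the weight of $V$. For $BV$ functions we refer to \cite{AFP}.

\subsection{Superpositions}
A locally finite countable sum of superpositions is a superposition. So is a varifold which is absolutely continuous with respect to a superposition: multiply each $V_\iota$ by the density. Hence the property can be checked locally, and on countably many Borel pieces. The next two lemmata are proved in Appendix \ref{app}.

\begin{lemma}\label{l:ac}
Every $d$-varifold with $\|V\|\ll\mathcal L^n$ is a superposition.
\end{lemma}

\begin{lemma}\label{l:dyadic}
Let $Q_0\subset\R^d$ be a dyadic cube of side $2^{-k_0}$. For $k\ge k_0$ let $\Phi_k:Q_0\to\R^n$ be affine on each dyadic cube of side $2^{-k}$. Let $\e_k(z)$ be the supremum of $2^k|\Phi_{k+1}-\Phi_k|$ on the dyadic cube of side $2^{-k-1}$ containing $z$. Then $\{\sum_k\e_k<\infty\}$ is, up to a null set, a countable union of measurable sets on each of which $\lim\Phi_k$ and $\lim\nabla\Phi_k$ agree with a $C^1$ map and its differential.
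\end{lemma}

\subsection{Varifolds and integrands}
By the formula for $B_F$ in \cite[Lemma A.2]{DDG},
\[
P(x,T):=B_F(x,T)^*/F(x,T)
\]
is a projection onto $T$, in general an oblique one. It is locally Lipschitz if $F\in C^{1,1}_{\rm loc}$. If $d=n-1$, we identify $F$ with the even, one-homogeneous function $G$ such that $G(x,\nu)=F(x,\nu^\perp)$ for $|\nu|=1$. Then \cite[Section 5]{DDG}
\begin{equation}\label{e:cod1}
B_F(x,\nu^\perp)=G(x,\nu)\Id-\nu\otimes d_\nu G(x,\nu).
\end{equation}

\emph{Until the end of Section \ref{s:main}, $F$ satisfies $(QAC)$ and $V\in\mathscr V_F(\Omega)$.} Take $0\le\chi\in C_c^\infty(\Omega)$ such that $U=\chi FV$ is a probability measure. It suffices to prove Theorem \ref{t:main} with $U$ in place of $V$. Testing $\delta_FV$ with $\chi g$ gives
\begin{equation}\label{e:fv}
\Big|\int\tr(P\,Dg)\,dU\Big|\le C\|g\|_\infty\qquad\text{for all }g\in C^1(\R^n,\R^n).
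\end{equation}
Constants may depend on $F$, $U$ and the exponents which have been fixed.

\subsection{The heat flow}
Let $p_t(y)=(4\pi t)^{-n/2}\exp(-|y|^2/4t)$. For $0<t\le1$, $y\in\R^n$ and a function $f(x,T)$ put
\[
\rho(t,y)=\int p_t(y-x)\,dU,\qquad \av f(t,y)=\frac1{\rho(t,y)}\int f(x,T)\,p_t(y-x)\,dU .
\]
We regard $\zeta=\nabla\log\rho$ as a row vector, and we define
\begin{gather*}
a=\av P,\qquad e=\av{|P|^2}-|a|^2+t^{1/10},\qquad \Lambda=1+\av{|x-y|}/\sqrt t,\\
\Gamma=a-a^2,\qquad R=\Gamma(\Id-a)=a(\Id-a)^2,\qquad \Sigma=aa^*+e^{-2}RR^*,\\
\DD^2=e^{-1}|\nabla a|^2+e^{-2}\big(|\nabla e|^2+|\nabla\Gamma|^2\big).
\end{gather*}
The functions $a$ and $e$ are bounded. Since $P^2=P$, we have $\Gamma=\av{(P-a)^2}$. Hence
\begin{equation}\label{e:R}
|\Gamma|\le e,\qquad |R|\le Ce,\qquad|\nabla R|\le Ce\DD,\qquad|\nabla\Sigma|\le C\DD .
\end{equation}
Repeated indices are summed. With the convention $(\Div a)_j=\partial_ia_{ij}$, \eqref{e:fv} gives
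\begin{equation}\label{e:eq}
\zeta a+\Div a=:h,\qquad\int\rho|h|\,dy\le C.
\end{equation}

Let $\LL u=\rho^{-1}(\partial_t-\Delta)(\rho u)=\partial_tu-\Delta u-2\zeta\cdot\nabla u$. Then $\LL\av f=0$, $\LL\log\rho=-|\zeta|^2$, and
\begin{equation}\label{e:rules}
\begin{gathered}
\LL\varphi(u)=\varphi'(u)\LL u-\varphi''(u)|\nabla u|^2,\qquad
\LL(uv)=u\LL v+v\LL u-2\nabla u\cdot\nabla v,\\
\frac d{dt}\int\rho u\,dy=\int\rho\,\LL u\,dy .
\end{gathered}
\end{equation}
Moreover $\nabla^2\log\rho\ge-\Id/2t$, because the difference of the two sides is a covariance matrix. For $t$ away from $0$, $\rho$ has Gaussian decay, while the other functions above and their derivatives grow at most polynomially. This justifies the integrations by parts below. Unless otherwise stated, $\iint$ stands for $\int_0^1\int_{\R^n}dy\,dt$.

We also use a probabilistic description. Let $(X,T)$ have law $U$, let $\mathsf B$ be an independent Brownian motion such that $\mathsf B_t$ has density $p_t$, and let $Y_t=X+\mathsf B_t$. Then $Y_t$ has density $\rho(t,\cdot)$, and
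\[
\av f(t,Y_t)=\E\big[f(X,T)\mid Y_{t'},\ t'\ge t\big].
\]
Hence, as $t$ decreases, $a_t:=a(t,Y_t)$ is a bounded martingale and $e_t:=e(t,Y_t)$ is a supermartingale. More precisely,
\begin{equation}\label{e:super}
\E\big[|a_t-a_{t'}|^2+e_t\mid Y_{t''},\ t''\ge t'\big]\le e_{t'}\qquad\text{for }t<t'.
\end{equation}
As $t\to0$, $a_t$ and $e_t$ converge almost surely to the conditional mean and variance of $P(X,T)$ given $X$.

\section{Intermediate lemmata}

We first collect the estimates which do not depend on $(QAC)$.

\begin{lemma}\label{l:basic}
We have $|\zeta|+|\nabla a|+|h|\le C\Lambda/\sqrt t$, and for all $p\ge1$ and $\lambda\in(0,1)$
\[
\int\rho\Lambda^p\,dy\le C_p,\qquad\int\rho|h|^2\,dy\le Ct^{-2/3},\qquad\iint\rho\,e^\lambda\DD^2<\infty .
\]
\end{lemma}

\begin{proof}
The pointwise bound follows by differentiating $p_t$, and the moment bound from Jensen's inequality. So $\|h\|_{L^4(\rho)}\le Ct^{-1/2}$, and interpolation with \eqref{e:eq} gives $\|h\|_{L^2(\rho)}\le Ct^{-1/3}$.

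By \eqref{e:rules}, $\LL e\ge2|\nabla a|^2$ and $\LL\Gamma=2\sum_k(\partial_ka)^2$. Therefore each of the functions $u=e$ and $u=2e+\Gamma_{ij}$ satisfies $e\le u\le3e$ and $\LL u\ge0$. In the identity
\[
\LL u^\lambda=\lambda u^{\lambda-1}\LL u+\lambda(1-\lambda)u^{\lambda-2}|\nabla u|^2
\]
both terms are nonnegative, and $\iint\rho\,\LL u^\lambda\le\sup u^\lambda$. This gives the last estimate.
\end{proof}

\begin{lemma}\label{l:key}
For every $\kappa\in(1/2,1)$ we have $\iint\rho\,e^\kappa\,\zeta\Sigma\zeta^*<\infty$.
\end{lemma}

\begin{proof}
Note that $\zeta\Sigma\zeta^*=|\zeta a|^2+e^{-2}|\zeta R|^2$. The first term is controlled by \eqref{e:eq} and Lemma \ref{l:basic}. For the second, fix $t$. For a matrix field $A$,
\[
\partial_iA_{ij}\,\partial_k\rho-\partial_kA_{ij}\,\partial_i\rho=\partial_k(\rho\,\partial_iA_{ij})-\partial_i(\rho\,\partial_kA_{ij}).
\]
Multiplying by a second field $K_{jk}$ and integrating by parts, we obtain
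\begin{equation}\label{e:jac}
\Big|\int\rho\,(\Div A)K\zeta^*-\int\rho\,\zeta_i(\partial_kA\,K)_{ik}\Big|\le C\int\rho\,|\nabla A||\nabla K| .
\end{equation}
Choose $K=e^{\kappa-2}(\Id-a)R^*$. By \eqref{e:R}, both $K$ and $(\Id-a)K$ are bounded by $Ce^{\kappa-1}$, and their gradients by $Ce^{\kappa-1}\DD$. We write $\simeq$ for equality up to a bounded multiple of
\[
\mathcal E(t)=\int\rho\,\big(e^{\kappa-1/2}\DD^2+t^{-1/2}e^{-1}\Lambda|h|\big)\,dy .
\]
By Lemma \ref{l:basic} and $e\ge t^{1/10}$, the second summand contributes at most $Ct^{-14/15}$, and $\mathcal E\in L^1(0,1)$.

Differentiating $\Gamma=a-a^2$ gives $\partial_ka\,(\Id-a)=\partial_k\Gamma+a\,\partial_ka$. We use in turn \eqref{e:eq}, then \eqref{e:jac} with $A=a$, then this identity, and finally \eqref{e:jac} with $A=\Gamma$:
\begin{align*}
\int\rho\,e^{\kappa-2}|\zeta R|^2&=\int\rho\,(h-\Div a)(\Id-a)K\zeta^*
\simeq-\int\rho\,\zeta_i\big(\partial_ka\,(\Id-a)K\big)_{ik}\\
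&=-\int\rho\,\zeta_i(\partial_k\Gamma\,K)_{ik}-\int\rho\,(\zeta a)_i(\partial_ka\,K)_{ik}
\simeq-\int\rho\,(\Div\Gamma)K\zeta^* .
\end{align*}
In the last step we also used $|\zeta a|\le C|\nabla a|+|h|$. Since $|(\Div\Gamma)K\zeta^*|\le Ce^{\kappa-1}\DD|\zeta R|$, Young's inequality yields $\int\rho\,e^{\kappa-2}|\zeta R|^2\le C\mathcal E(t)$.
\end{proof}

Condition $(QAC)$ says that $\Sigma$ controls $d+1$ directions outside a negligible set.

\begin{lemma}\label{l:eig}
There are $c_1>0$ and a Borel set $\mathcal B\subset(0,1]\times\R^n$ such that, outside $\mathcal B$, at least $d+1$ eigenvalues of $\Sigma$ are $\ge c_1$, and
\[
\iint_{\mathcal B}\rho\,e^\kappa\Lambda^2t^{-1}<\infty\qquad\text{for all }\kappa\in(0,1).
\]
\end{lemma}

\begin{proof}
Given $(t,y)$, let $x'\in\spt\|U\|$ be nearest to $y$. Then $|P(x,T)-P(x',T)|\le C|x-y|$ on $\spt U$. Let $\pi$ be the marginal on $G(n,d)$ of the probability measure defining $\av\cdot$. Then $\int P(x',T)\,d\pi$ is a multiple of $A_{x'}(\mu)^*$, where $\mu$ is proportional to $\pi/F(x',\cdot)$. The factor and $d\mu/d\pi$ are bounded above and below. So $(QAC)$ and the Lipschitz continuity of $P$ give, for some $c>0$,
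\[
\sigma_{d+1}(a)\ge2ce-Ct^{1/10}\Lambda .
\]
Let $\mathcal B=\{\sigma_{d+1}(a)<ce\}$. On this set $e\le Ct^{1/10}\Lambda$, and the integral bound follows from Lemma \ref{l:basic}.

Suppose that, at a point outside $\mathcal B$, we have $v\Sigma v^*\le c_1|v|^2$ on an $(n-d)$-dimensional space of row vectors. Put $v'=v(\Id-a)^2$. If $c_1$ is small, then $|v'-v|\le C|va|\le|v|/2$. So the vectors $v'$ fill an $(n-d)$-dimensional space, on which $|v'a|=|vR|\le2\sqrt{c_1}\,e|v'|$. Hence $\sigma_{d+1}(a)\le2\sqrt{c_1}\,e$, a contradiction if $2\sqrt{c_1}<c$.
\end{proof}

For $\theta\in(1/2,1)$ let $E_\theta$ be the set of points at which \eqref{e:gauge} holds for $\|U\|$.

\begin{lemma}\label{l:decay}
There is $\beta>1$ such that, almost surely on $\{X\in E_\theta\}$,
\[
e_t\le|\log t|^{-\beta}\qquad\text{for all small }t .
\]
In particular $U=\|U\|\otimes\delta_{T_x}$ over $E_\theta$ for a Borel map $x\mapsto T_x$, and $a_t\to P(X,T_X)$ almost surely on $\{X\in E_\theta\}$.
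\end{lemma}

\begin{proof}
\emph{Step 1: An entropy estimate.} Fix $\kappa\in(1/2,\theta)$, then $q>1$ with $q\kappa<\theta$, and then $\lambda\in(0,\kappa)$ with $q\lambda<2\theta-1$. For $L\ge1$ put $\tau=\exp(-L)$, $M=L^\theta$ and $\eta=L^{-q}$. Let $\varphi$ be smooth and nondecreasing, with $\varphi=0$ on $(-\infty,0]$ and $\varphi=1$ on $[1/4,\infty)$. Define
\[
w=\frac{e^\kappa}{e^\kappa+\eta^\kappa},\qquad H=\log\big(t^{(n-d-1)/2}\rho\big),\qquad v=w\,\varphi'(H/M).
\]
We claim that, for some $c>0$,
\begin{equation}\label{e:claim}
I:=\int\rho\,w\,\varphi(H/M)\,dy\,\Big|_{t=\tau}\le CL^{-c}.
\end{equation}
As $w$ is a concave increasing function of $e$, we have $\LL w\ge0$. Moreover $|\nabla w|\le w\DD$ and $w\le\min\{1,(e/\eta)^\kappa,(e/\eta)^\lambda\}$. In this step $\iint$ is taken over $\tau<t<1$. Set
\[
J=\iint\rho\,w\,\big(\DD+|\zeta|/M\big)|\zeta| .
\]
Lemma \ref{l:basic} gives $\iint\rho|\zeta|^2\le CL$, and then $J\le C(\eta^{-\lambda}L)^{1/2}+CL/M$. Since $H<0$ at $t=1$, \eqref{e:rules} gives
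\begin{equation}\label{e:ent}
I=-\iint\rho\,\LL\big(w\,\varphi(H/M)\big)\le\frac1M\iint\rho\,v\Big(|\zeta|^2-\frac{n-d-1}{2t}\Big)+\frac{CJ}M .
\end{equation}

Let $N=\psi(\Sigma)$, where $\psi:\R\to[0,1]$ is smooth, $\psi(0)=1$, and $\psi=0$ on $[c_1,\infty)$. Then $0\le N\le\Id$, $\Id-N\le C\Sigma$ and $|\nabla N|\le C\DD$. Outside $\mathcal B$ we have $\tr N\le n-d-1$. Integrating by parts and using $\nabla^2\log\rho\ge-\Id/2t$,
\[
\iint\rho\,v\,\zeta N\zeta^*=-\iint\rho\,v\,N:\nabla^2\log\rho-\iint\rho\,\Div(vN)\zeta^*\le\iint\rho\,v\,\frac{\tr N}{2t}+CJ .
\]
By Lemmata \ref{l:key} and \ref{l:eig}, both $\iint\rho v\,\zeta(\Id-N)\zeta^*$ and $\iint_{\mathcal B}\rho v/t$ are at most $C\eta^{-\kappa}$. Thus \eqref{e:ent} gives $I\le C(\eta^{-\kappa}+J)/M$, and \eqref{e:claim} follows from the choice of the exponents.

\smallskip
\emph{Step 2: Conclusion.} Take $L=2^j$ and $\tau_j=\exp(-2^j)$. Since $w\ge1/2$ where $e\ge\eta$, \eqref{e:claim} and the Borel--Cantelli lemma show that almost surely, for all large $j$,
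\[
e_{\tau_j}\le2^{-qj}\qquad\text{or}\qquad H(\tau_j,Y_{\tau_j})<2^{\theta j}/4 .
\]
On the other hand $\rho(t,Y_t)\ge ct^{-n/2}\exp(-|\mathsf B_t|^2/2t)\,\|U\|(B_{\sqrt t}(X))$. Hence, if $X\in E_\theta$ and $j$ is large,
\[
H(\tau_j,Y_{\tau_j})\ge2^{\theta j}/2-C-|\mathsf B_{\tau_j}|^2/2\tau_j .
\]
The last term is almost surely $O(j)$, so the first alternative holds for all large $j$.

Fix $\beta\in(1,q)$. By the maximal inequality for nonnegative supermartingales,
\[
\PP\Big(e_{\tau_j}\le2^{-qj},\ \sup_{t\le\tau_j}e_t>2^{-\beta(j+1)}\Big)\le C2^{-(q-\beta)j}.
\]
A second use of Borel--Cantelli proves the decay. Hence the conditional variance of $P$ given $X$ vanishes on $\{X\in E_\theta\}$. Since $T$ is the image of $P$, the remaining assertions follow.
\end{proof}

The last lemma replaces the density assumption in codimension one. Let $\mathsf M$ be the projection to $\R^n$ of the matrix-valued measure $(\Id-P)U$.

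\begin{lemma}\label{l:bv}
If $d=n-1$, there is $u\in BV(\R^n,\R^n)$ such that $Du-\mathsf M\in L^1$.
\end{lemma}

\begin{proof}
Fix $\kappa=3/4$ and put $\Psi=\rho e^\kappa$. Now $\Sigma\ge c_1\Id$ outside $\mathcal B$. So Lemmata \ref{l:basic}, \ref{l:key} and \ref{l:eig} give
\begin{equation}\label{e:fisher}
\iint\Psi|\zeta|^2<\infty,\qquad\iint|\nabla\Psi|^2/\Psi<\infty .
\end{equation}

\emph{Step 1: A Carleson estimate.} Let $Z\in C_c^\infty(\R^n,\R^n)$ with $|Z|\le1$, and let $Z_t=p_t*Z$. Since $(\partial_t-\Delta)\Psi\ge0$,
\[
\frac d{dt}\int\Psi(1-|Z_t|^2)\ge\int\big(2\Psi|\nabla Z_t|^2-4|\nabla\Psi||\nabla Z_t|\big)\ge\int\Psi|\nabla Z_t|^2-4\int\frac{|\nabla\Psi|^2}\Psi .
\]
Therefore $\iint\Psi|\nabla Z_t|^2\le C$, with $C$ independent of $Z$.

\smallskip
\emph{Step 2: The curl.} Let $b=\Id-a$, and let $m_t$ be the $i$-th row of $p_t*\mathsf M=\rho b$. The matrix $\Id-P$ has rank one, and $2\times2$ minors are quadratic forms. Hence the $2\times2$ minors of its mean $b$ are $O(e)$. We have
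\[
(\curl m_t)_{kj}:=\partial_k(\rho b_{ij})-\partial_j(\rho b_{ik})=\rho(\zeta_kb_{ij}-\zeta_jb_{ik})+O(\rho|\nabla a|).
\]
Inserting $\zeta=\zeta b+\zeta a$ and using \eqref{e:eq}, we find
\begin{equation}\label{e:curl}
|\curl m_t|\le C\rho\,\big(e|\zeta|+|\nabla a|+|h|\big).
\end{equation}

\emph{Step 3: Conclusion.} From $\partial_tm_t=\nabla\Div m_t+\Div\curl m_t$ we get $m_\tau=m_1+\nabla u_\tau-r_\tau$, where
\[
u_\tau=-\int_\tau^1\Div m_t\,dt,\qquad r_\tau=\int_\tau^1\Div\curl m_t\,dt .
\]
Since $\|\nabla m_t\|_{L^1}\le Ct^{-1/2}$, $u_\tau$ converges in $L^1$ as $\tau\to0$. For $\tau'<\tau$ we use $m_t=p_{t/2}*m_{t/2}$, then \eqref{e:curl}, Step 1 and $|\nabla Z_t|\le Ct^{-1/2}$:
\begin{align*}
\Big|\int Z\cdot(r_{\tau'}-r_\tau)\Big|&\le C\int_0^\tau\!\!\int|\nabla Z_t||\curl m_t|\\
&\le C\Big(\int_0^\tau\!\!\int\rho\,\big(e^{2-\kappa}|\zeta|^2+e^{1-\kappa}\DD^2\big)\Big)^{1/2}+C\sqrt\tau .
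\end{align*}
By \eqref{e:fisher} and Lemma \ref{l:basic}, this tends to $0$ with $\tau$, uniformly in $Z$. So $r_\tau$ converges in $L^1$, and we take $\lim u_\tau$ as the $i$-th component of $u$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\begin{proof}[Proof of part (i)]
Multiplicative constants in \eqref{e:gauge} are absorbed by decreasing $\theta$. So it suffices to consider $U$ over $E_\theta$, for rational $\theta\in(1/2,1)$. Each matrix $P(x,T_x)$ is injective on some coordinate $d$-plane. We fix such a plane, call it $\R^d$, and let $E\subset E_\theta$ be the set where $P(x,T_x)$ is injective on $\R^d$. We have to show that $U_E=(\|U\|\res E)\otimes\delta_{T_x}$ is a superposition.

\smallskip
\emph{Step 1: A random map.} Put $t_k=k^{-4}4^{-k}$ and $\bar t_k=k^44^{-k}$. Let $Q_0\subset\R^d$ be a dyadic cube of side $2^{-k_0}$, with $k_0$ large. To each dyadic subcube $Q$, with centre $c_Q$, we attach a random point $Z_Q\in\R^n$. The point $Z_{Q_0}$ has density $\rho(t_{k_0},\cdot)$. If $Q$ has side $2^{-k}$ and $Q'$ is one of its children, we solve
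\[
\gamma'(u)=a(t_k,\gamma(u))\,(c_{Q'}-c_Q),\qquad\gamma(0)=Z_Q .
\]
We then draw $Z_{Q'}$, with fresh randomness, from the law of $Y_{t_{k+1}}$ given $Y_{t_k}=\gamma(1)$. On each cube $Q$ of side $2^{-k}$ we set
\[
\Phi_k(z)=Z_Q+a(t_k,Z_Q)(z-c_Q).
\]

\emph{Step 2: Its law.} Fix $z\in Q_0$. Let $Z_k$, $\gamma_k$ and $\xi_k=c_{Q'}-c_Q$ be the objects attached to the chain of cubes containing $z$, and let $A_k=a(t_k,Z_k)$. Define
\[
\omega_k(u)=\exp\Big(-\sum_{k_0\le j<k}\int_0^1|h(t_j,\gamma_j)\xi_j|-\int_0^u|h(t_k,\gamma_k)\xi_k|\Big),\qquad\omega(z)=\lim_k\omega_k(0).
\]
At time $t_k$, \eqref{e:eq} gives $\Div(\rho\,a\xi_k)=\rho\,h\xi_k$. So the flow $\phi_u$ of $a\xi_k$ pushes the density $\rho\exp(\int_0^u(h\xi_k)\circ\phi_{u'}\,du')$ forward to $\rho$. The random step carries $\rho(t_k,\cdot)$ to $\rho(t_{k+1},\cdot)$. By induction, the law of $\gamma_k(u)$ under $\omega_k(u)\PP$ is at most $\rho(t_k,\cdot)\mathcal L^n$. Consequently $-\frac d{du}\E\,\omega_k(u)\le C|\xi_k|$, by \eqref{e:eq}.

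Let $\PP_z=\omega(z)\PP$, and let $\E_z$ denote integration with respect to $\PP_z$. We have shown that $\PP_z$ has mass at least $1-C2^{-k_0}$. Under $\PP_z$ the law of $\gamma_k(u)$ is dominated by that of $Y_{t_k}$, and the law of $(\gamma_k(1),Z_{k+1})$ by that of $(Y_{t_k},Y_{t_{k+1}})$. In particular
\begin{equation}\label{e:jump}
\E_z|Z_{k+1}-\gamma_k(1)|\le Ck^{-2}2^{-k}.
\end{equation}
Thus $\Phi(z):=\lim Z_k=\lim\Phi_k(z)$ exists $\PP_z$-almost surely, and $\E_z|\Phi(z)-\gamma_k(u)|\le C2^{-k}$. The law of $\Phi(z)$ under $\PP_z$ is at most $\|U\|$.

\smallskip
\emph{Step 3: Increments of the martingale.} Let $\beta$ be as in Lemma \ref{l:decay}, and let $g_k$ be the indicator function of $\{y:e(\bar t_k,y)\le k^{-\beta}\}$. We claim that
\[
\delta_k:=\E\big[g_k(Y_{\bar t_k})\,|a_{t_{k+1}}-a_{\bar t_k}|\big]
\]
is summable. Choose $\lambda\in(0,1)$ with $\beta(1-\lambda)>1$. The function $f(t)=\E\,e_t^\lambda$ is bounded and nondecreasing. By concavity and \eqref{e:super}, for $t<t'$,
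\[
\lambda\,\E\big[e_{t'}^{\lambda-1}|a_t-a_{t'}|^2\big]\le f(t')-f(t).
\]
Hence $\delta_k^2\le Ck^{-\beta(1-\lambda)}(f(\bar t_k)-f(t_{k+1}))$. If $t\in[t_{k+1},\bar t_k]$, then $|k-\log_4(1/t)|\le C\log k$. Therefore
\[
\sum_k\frac{f(\bar t_k)-f(t_{k+1})}{\log k}<\infty,
\]
and the claim follows from the Cauchy--Schwarz inequality.

\smallskip
\emph{Step 4: Increments along a chain.} Take $\mathsf B$ independent of the construction in Step 1. Set $y_k=\Phi(z)+\mathsf B_{\bar t_k}$ and $b_k=a(\bar t_k,y_k)$. Under $\PP_z$ the law of $(\Phi(z),\mathsf B)$ is dominated by that of $(X,\mathsf B)$. Also $|\log\bar t_k|\ge k$ for large $k$. So Lemma \ref{l:decay} gives, $\PP_z$-almost surely on $\{\Phi(z)\in E\}$,
\begin{equation}\label{e:good}
g_k(y_k)=1\ \text{ for large }k,\qquad b_k\to P(\Phi(z),T_{\Phi(z)}).
\end{equation}

Let $(t,y)$ be either $(t_k,\gamma_k(u))$ or $(t_{k+1},Z_{k+1})$. Given the construction of Step 1, $y_k$ has density $p_{\bar t_k}(\cdot-\Phi(z))$. Its $L^1$ distance from $p_{\bar t_k-t}(\cdot-y)$ is at most $C(|\Phi(z)-y|\,\bar t_k^{-1/2}+t/\bar t_k)$, and the $\E_z$-integral of this is $O(k^{-2})$. If $y_k$ had the latter density, the law of $(y,y_k)$ would be dominated by that of $(Y_t,Y_{\bar t_k})$. Since $a_t$ is a bounded martingale, it follows that
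\[
\E_z\big[g_k(y_k)\,|a(t,y)-b_k|\big]\le\delta_k+Ck^{-2}.
\]
Together with \eqref{e:jump} and \eqref{e:good}, this shows that $\PP_z$-almost surely on $\{\Phi(z)\in E\}$
\begin{equation}\label{e:sum}
\sum_k\Big(|A_k-b_k|+|A_{k+1}-b_k|+\int_0^1|a(t_k,\gamma_k)-b_k|\,du+2^k|Z_{k+1}-\gamma_k(1)|\Big)<\infty .
\end{equation}
On the cube $Q'\ni z$ of side $2^{-k-1}$ we have
\[
\Phi_{k+1}-\Phi_k=Z_{k+1}-\gamma_k(1)+\int_0^1\big(a(t_k,\gamma_k)-A_k\big)\xi_k\,du+(A_{k+1}-A_k)(\,\cdot-c_{Q'}).
\]
So \eqref{e:sum} gives $\sum\e_k(z)<\infty$, in the notation of Lemma \ref{l:dyadic}. By \eqref{e:good}, $\lim\nabla\Phi_k(z)$ is injective with image $T_{\Phi(z)}$.

\smallskip
\emph{Step 5: Conclusion.} By Fubini's theorem, for almost every realization the conclusions of Step 4 hold at almost every $z$ with $\omega(z)>0$ and $\Phi(z)\in E$. By Lemma \ref{l:dyadic} and the area formula,
\[
\frac1{|Q_0|}\int_{\{\omega>0,\ \Phi\in E\}}\omega(z)\,\delta_{(\Phi(z),T_{\Phi(z)})}\,dz
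\]
is then a rectifiable varifold. Its expectation $U_{k_0}$ is a superposition. By Step 2, $U_{k_0}\le U_E$, and the difference has mass at most $C2^{-k_0}$. Hence $U_E\ll\sum_{k_0}2^{-k_0}U_{k_0}$, and $U_E$ is a superposition.
\end{proof}

\begin{proof}[Proof of part (ii)]
By Lemma \ref{l:ac}, we need only treat the part $U^s$ of $U$ whose weight is singular with respect to $\mathcal L^n$. Write $\mathsf M=(\Id-a_0)\|U\|$, where $a_0(x)$ is the conditional mean of $P$. Lemma \ref{l:bv} gives $D^su=(\Id-a_0)\|U^s\|$.

By Alberti's theorem \cite{Alb93}, the density of $D^su$ has rank one almost everywhere. Since $\tr(\Id-a_0)=1$, the matrix $\Id-a_0$ is a projection of rank one $\|U^s\|$-almost everywhere, and so $a_0$ has rank $d$. Condition $(QAC)$ gives $U^s=\|U^s\|\otimes\delta_{T_x}$, and then the rows of $\Id-a_0$ are normal to $T_x$. Hence
\[
U^s\ll\sum_i|Du_i|\otimes\delta_{\nu_i^\perp},\qquad\nu_i=\frac{dDu_i}{d|Du_i|}.
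\]
By the coarea formula \cite[Theorem 3.40]{AFP}, the $i$-th summand is the integral of the varifolds of the reduced boundaries of the sets $\{u_i>\ell\}$, $\ell\in\R$.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}

We write $P_T$ for $P(x,T)$, and extend $F$ to simple $d$-vectors as an even one-homogeneous function. By the first variation formula, if $\xi$ spans $T$, then
\begin{equation}\label{e:der}
\frac d{dt}F\big((\Id+tL)\xi\big)\Big|_{t=0}=F(\xi)\tr(P_TL).
\end{equation}
We use Kakutani's theorem \cite{Kak}: a real normed space of dimension at least three is Euclidean if each $2$-plane is the range of a projection of norm one.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Suppose that a convex combination $\sum\lambda_iP_{T_i}$ has image in $W\in G(n,d+1)$, with $T_i\not\subset W$ for all $i$. Let $\mu$ be proportional to $\sum\lambda_i\delta_{T_i}/F(T_i)$. As in \cite[Section 4]{DDG}, $A(\mu):Dg$ involves only derivatives along $W$, so $(\H^{d+1}\res W)\otimes\mu$ is stationary. It is not a superposition, because a rectifiable varifold carried by $W$ has its planes in $W$. We therefore assume that no such combination exists, and show that $F$ is the area of a scalar product.

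\smallskip
\emph{Step 1: Contracting projections.} Fix $W\in G(n,d+1)$. Let $\mathcal S$ be the closed semigroup of linear maps $\pi$ which fix $W$ pointwise and satisfy $F(\pi\xi)\le F(\xi)$ for all simple $\xi$. It is bounded: take $\xi=v\wedge\xi'$ with $\xi'$ a $(d-1)$-vector of $W$. Let $\pi\in\mathcal S$ be an idempotent of minimal rank, with image $W'\supset W$. If $\xi$ spans $T\subset W'$, then $F(\pi(\Id+tL)\xi)\le F((\Id+tL)\xi)$, with equality at $t=0$. Since $L$ is arbitrary, \eqref{e:der} gives
\begin{equation}\label{e:Ppi}
P_T\pi=P_T\qquad\text{for all }T\subset W'.
\end{equation}

Suppose that $W'\ne W$. Consider the maps $W'\to W'/W$ induced by the $P_T$ with $T\subset W'$ and $T\not\subset W$. By \eqref{e:Ppi} and our assumption, their convex hull does not contain $0$. Proper separation gives $L:W'\to W'$, vanishing on $W$, such that $\tr(P_TL)\ge0$ for all $T\subset W'$, with strict inequality for some $T$. By \eqref{e:der}, $F(\exp(-tL)\xi)$ is nonincreasing in $t$ for simple $\xi$ in $W'$. So $\exp(-tL)\pi\in\mathcal S$ for $t\ge0$.

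The limit points of these maps as $t\to\infty$ form a compact semigroup, which therefore contains an idempotent. By minimality its image is $W'$. Thus $\exp(-t_iL)\to\Id$ on $W'$ for some $t_i\to\infty$. The monotone functions above are then constant for $t\ge0$, which contradicts the strict inequality. Hence $\pi=:\pi_W$ is a projection onto $W$.

\smallskip
\emph{Step 2: Quotients.} Let $\xi'$ span a $(d-1)$-plane $S$. The set $K=\{v\in\R^n/S:F(v\wedge\xi')\le1\}$ is a compact, symmetric, star-shaped neighbourhood of $0$ in a space of dimension $n-d+1\ge3$. For $W\supset S$, the map $\pi_W$ induces a projection onto the $2$-plane $W/S$ which maps $K$ into itself. By Kakutani's theorem the convex hull of $K$ is an ellipsoid. Its boundary points are extreme, hence lie in $K$, and so $K$ is this ellipsoid. Thus $F(v\wedge\xi')^2$ is a quadratic form on $\R^n/S$, for which the induced projections are orthogonal.

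Every two-dimensional subspace of $\bigwedge_dW$ has the form $W\wedge\xi'$. So $F^2$ is a positive quadratic form on $\bigwedge_dW$, by the parallelogram law. As $\dim W=d+1$, the restriction of $F$ to $W$ is the area of a unique scalar product $g_W$ on $W$.

\smallskip
\emph{Step 3: Gluing.} Fix $T$, spanned by $\xi$ with $F(\xi)=1$. For nonzero $v\in\Ker P_T$ and a nonzero covector $\alpha$ on $T$, put $q(v,\alpha)=F(v\wedge(\alpha\lrcorner\xi))^2$ and $W=T\oplus\R v$. By \eqref{e:Ppi}, $\Ker\pi_W$ is a hyperplane of $\Ker P_T$. By Step 2 with $S=\Ker\alpha$, it is orthogonal to $v$ for the form $q(\cdot,\alpha)$, whatever $\alpha$ is. These forms have the same orthogonality relation, so they are proportional: $q(v,\alpha)=q_1(v)q_2(\alpha)$.

By \eqref{e:der}, $P_T|_W$ is the $g_W$-orthogonal projection onto $T$. Hence $q(v,\alpha)=|v|^2|\alpha|^2$, where the norms are those of $g_W$ and of the dual of $g_W|_T$. So the conformal class of $g_W|_T$ does not depend on $W\supset T$. Since $\xi$ has $g_W$-norm one, neither does $g_W|_T$ itself.

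Two $d$-planes containing a vector $v$ are joined by a chain of such planes in which consecutive ones lie in a common $(d+1)$-plane. Therefore the $g_W$-length of $v$ does not depend on $W\ni v$. This length satisfies the parallelogram law, since any two vectors lie in some $W$. It defines a scalar product on $\R^n$ whose area integrand is $F$.
\end{proof}

\section{Proof of Theorem \ref{t:ac}}

We iterate localized laminations, as in convex integration \cite{MS}. The use of slopes whose increments are square summable but not summable comes from \cite{Sch}; see also \cite{NF}. In this section the divergence of a matrix is taken row by row.

For a norm $G$ on $\R^3$, smooth away from $0$, let $M_G(m)=m\otimes dG(m)$. Let $\mathcal K_G$ be the convex cone generated by these matrices. By \eqref{e:cod1}, $B_F(\nu^\perp)=\mathfrak B(M_G(\nu))$, where $\mathfrak B(M)=(\tr M)\Id-M$ is a linear isomorphism. Let $M$ be a weak$^*$ limit of continuous $\mathcal K_G$-valued fields. By piecewise constant approximation and compactness, $M$ is the projection to $\R^3$ of $M_G(\nu)V$ for some varifold $V$, with $\|V\|$ comparable to $\tr M$. This $V$ is stationary if $\Div\mathfrak B(M)=0$.

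Call $G$ \emph{flat at} $m$ if it is linear near $m$. By cutting small caps from the Euclidean ball and rounding the edges, we obtain smooth norms which are flat at finitely many given directions, and not linear on any planar sector of a given angle. Let $G_0$ be such a norm for the coordinate directions. Then $\Id$ is interior to $\mathcal K_{G_0}$. Compact subsets of the interior of $\mathcal K_G$ remain so under $C^1$-small changes of $G$. So there is $c_0>0$ such that $\{|M-\Id|\le2c_0\}$ is interior to $\mathcal K_G$ for all $G$ near $G_0$. We use only such norms.

\begin{proof}[Proof of Theorem \ref{t:ac}]
\emph{Step 1: Splitting a cube.} Let a matrix field $M$ and a vector field $Z$ be constant on a closed cube $Q$ of small side $h$. Let $\lambda\in[h,1/2]$, and let $J=(J_M,J_Z)$ satisfy $\lambda|J|\le C/h$ and
\[
\mathfrak B(J_M)\xi=0,\qquad J_Z\cdot\xi=0
\]
for a unit vector $\xi$. Choose a smooth $h^5$-periodic function $H$ with $|H|\le\lambda h^5$ and $-\lambda/(1-\lambda)\le H'\le1$. We require $H'$ to equal these two bounds on intervals filling the fractions $(1-\lambda)(1-h)$ and $\lambda(1-h)$ of a period. Let $\chi$ be a cutoff supported in the interior of $Q$, with $|\nabla\chi|\le Ch^{-2}$ and $\chi=1$ at distance at least $h^2$ from $\partial Q$.

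For each row $v$ of $\mathfrak B(J_M)$, and for $v=J_Z$, we add
\[
\Div\big(\chi H(x\cdot\xi)(v\otimes\xi-\xi\otimes v)\big)
\]
to the corresponding row of $\mathfrak B(M)$, or to $Z$. These fields are divergence free and have mean zero. The pair $(M,Z)$ changes by $\chi H'J+O(h^2)$, and by exactly $H'J$ where $\chi=1$.

The \emph{children} of $Q$ are the cubes of a grid of side $\lambda h^7$ which lie in $Q$, at distance at least $2h^2$ from $\partial Q$, and on which $H'$ equals one of its bounds. The two kinds of children fill the fractions $1-\lambda$ and $\lambda$ of $Q$, up to factors $1-O(h)$.

\smallskip
\emph{Step 2: A block of splittings.} Given a norm $G$, call a cube $Q$ of side $h$ \emph{active} if on $Q$ we have $M=N+M_G(m)$, where $N$ and $m$ are constant and
\begin{equation}\label{e:active}
|N-\Id|<c_0,\qquad G\text{ is flat at }m,\qquad h^{-1/8}\le|m|\le h^{-1}.
\end{equation}
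Put $b=dG(m)$ and $m_0=m/G(m)$, so that $b\cdot m_0=1$. Let $\alpha,\xi$ be an orthonormal basis of $b^\perp$, and define $v$ by $v\cdot\alpha=1$ and $v\cdot\xi=v\cdot m_0=0$. Fix $\e<1/100$ such that $G$ is flat at $m_0+p\alpha$ for $|p|\le3\sqrt\e$. We say that a cube is in the state $(r,p,z)$ if on it
\[
M=N+r(m_0+p\alpha)\otimes b,\qquad Z=zb .
\]
We start from $Q$ in the state $(G(m),0,0)$ and repeat the following cycle.
\begin{itemize}
\item[(a)] Split with $\lambda=1/2$, direction $\xi$ and $J=(r\e\,\alpha\otimes b,v)$. On the children, $p$ becomes $p'=p\pm\e$ and $Z=zb\pm v$.
\item[(b)] On each child put $m'=r(m_0+p'\alpha)$ and $z'=z\pm p'$, so that $(z'b-Z)\cdot m'=0$. Split it with $\lambda$ equal to its side, direction $m'/|m'|$ and
\[
J=\big((\lambda^{-1}-1)\,m'\otimes b,\ z'b-Z\big).
\]
Keep only the children with $H'=1$. They are in the state $(r/\lambda,p',z')$.
\end{itemize}
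Step (a) changes a side $h$ into $h^7/2$. Step (b) changes a side $h$ into $h^8$ and divides $r$ by $h$. So, for small sides, the last condition in \eqref{e:active} holds for $r(m_0+p\alpha)$ after every cycle. Every cube that is split satisfies $h^{-1/60}\le r\le C/h$, where $h$ is its side.

By induction, after $k$ cycles
\[
z=\frac{k\e}2+\frac{p^2}{2\e}.
\]
We stop in a cube as soon as $z\ge1$, and call that cube \emph{final}. This takes at most $2/\e+1$ cycles, and throughout $|p|\le3\sqrt\e$ and $0\le z\le2$. Hence $|Z|\le C$, independently of $\e$.

Let $h$ again be the side of $Q$. The new values of $M-N$ lie within $Ch^2$ of $\mathcal K_G$. So the values of $M$ on $Q$ form a compact subset of the interior of $\mathcal K_G$, and $|M-N|\le C\tr(M-N)+Ch^2$. The integral $\int_Q\tr(M-N)=G(m)|Q|$ is unchanged. Since the sides decrease at least geometrically, the final cubes carry all but a fraction $Ch$ of it.

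Put $\Xi=Z\otimes m_0$. This field is smooth and compactly supported in $Q$, with mean zero and divergence-free columns. On each final cube it is constant, and $\Xi:(M-N)=rz\ge\tr(M-N)$. Therefore
\begin{equation}\label{e:pair}
\int_Q\Xi:M=\int_Q\Xi:(M-N)\ge(1-Ch)\,G(m)|Q| .
\end{equation}

\emph{Step 3: Iteration.} Start with $M_0=\Id+M_{G_0}(e_3/h_0)$ on $\R^3$ and one active cube of small side $h_0$. Given $G_j$, $M_j$ and finitely many active cubes, apply Step 2 in each of them. Call the resulting fields $M_{j+1}$ and $\Xi_j$.

Let $G'_j$ be a smooth norm which is flat at the finitely many vectors $r(m_0+p\alpha)$ of the final cubes, and not linear on any planar sector of angle $1/(j+1)$. Set $G_{j+1}=G_j+\eta_jG'_j$. For small $\eta_j>0$ the final cubes are active for $G_{j+1}$, after a small change of $N$. We let $\eta_j$ decrease so fast that $G_j\to G$ smoothly on the sphere, and that the values of every $M_j$ stay in the interior of the cones of all later norms and of $G$. The norm $G$ is strictly convex: if it were linear on a planar sector, then so would be every $G'_j$.

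The integral of $\tr M_j$ over the first cube does not depend on $j$. So a subsequence converges weakly$^*$ to a measure $M$, and this gives a stationary varifold $V$. The sum of $G_j(m)|Q|$ over the active cubes stays above a positive constant, because the fractions lost are summable. Later changes of $M_{j+1}$ have mean zero on cubes where $\Xi_j$ is constant. Thus \eqref{e:pair} gives
\begin{equation}\label{e:obstr}
\int\nu\cdot\Xi_j\,dG(\nu)\,dV=\int\Xi_j:dM\ge c>0\qquad\text{for all }j .
\end{equation}

The fields $\Xi_j$ are uniformly bounded, and they tend to $0$ in $L^1$ since the volume of the active cubes does. By the divergence theorem, on each small oriented piece of a $C^1$ surface the normal components of their columns tend to $0$ weakly$^*$ in $L^\infty(\H^2)$. So the left side of \eqref{e:obstr} tends to $0$ for every rectifiable varifold and, by dominated convergence, for every superposition. Hence $V$ is not a superposition.

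\smallskip
\emph{Step 4: The density.} Let $K$ be the compact set of points which lie in an active cube at every stage. Outside $K$ the measure $M$ is smooth. By Lemma \ref{l:ac}, $V$ is therefore not a superposition on $K$.

Each $x\in K$ lies in an infinite chain of split cubes, each a child of the previous one. Given a small $\varrho$, take the cube $Q$ of the chain whose side $h$ is at least $\varrho$, while that of its child is smaller. Then $\varrho\ge h^8$. The slabs on which $H'$ has the same value as at $x$ fill a fraction at least $c\lambda$ of $B_\varrho(x)$, counting only their part in $\{\chi=1\}$. So, just after the splitting of $Q$, the integral of the trace over $Q\cap B_\varrho(x)$ is at least $ch^{-1/60}\varrho^3$. Later changes only redistribute it inside the children. Hence
\[
\|V\|(B_{3\varrho}(x))\ge ch^{-1/60}\varrho^3\ge c\varrho^{3-1/480}.
\]
Thus $K\subset\{\Theta^s_*(\cdot,V)>0\}$ for $s=3-1/480$, which completes the proof.
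\end{proof}

\appendix
\section{Proofs of Lemmata \ref{l:ac} and \ref{l:dyadic}}\label{app}

\begin{proof}[Proof of Lemma \ref{l:ac}]
We may assume that $V=(\mathcal L^n\res Q)\otimes\mu_x$ for an open cube $Q$. There is a Borel map $T:Q\times(0,1)\to G(n,d)$ such that $T(x,\cdot)$ pushes $\mathcal L^1$ to $\mu_x$.

By \cite{Alb91}, a Borel vector field on an open set of finite measure agrees with the gradient of a $C^1$ function outside a set of arbitrarily small measure. So almost all of $Q\times(0,1)$ is a disjoint union of Borel sets $D_i$, on each of which $T\times\{0\}=\Ker Df_i$ for some $C^1$ map $f_i$ into $\R^{n+1-d}$. The coarea formula gives
\[
\mathcal L^{n+1}\res D_i=\int(Jf_i)^{-1}\,\H^d\res\big(D_i\cap f_i^{-1}(\ell)\big)\,d\ell .
\]
The map $(x,u)\mapsto(x,T(x,u))$ sends each measure under the integral sign to a rectifiable varifold. It sends Lebesgue measure on $Q\times(0,1)$ to $V$.
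\end{proof}

\begin{proof}[Proof of Lemma \ref{l:dyadic}]
Fix $\ell\in\mathbb N$, and let $\chi_k$ be the indicator function of $\{\sum_{j\le k}\e_j\le\ell\}$. It is constant on the cubes of side $2^{-k-1}$, where $\Phi_{k+1}-\Phi_k$ is affine. So $\chi_k(\Phi_{k+1}-\Phi_k)$ has $BV$ norm at most $C\int\chi_k\e_k$. Since $\sum_k\chi_k\e_k\le\ell$, the series
\[
\Phi^\ell=\Phi_{k_0}+\sum_k\chi_k(\Phi_{k+1}-\Phi_k)
\]
converges absolutely in $BV$, and its approximate gradient can be computed term by term. Almost everywhere on $\{\sum\e_k\le\ell\}$ we get $\Phi^\ell=\lim\Phi_k$ and $\nabla\Phi^\ell=\lim\nabla\Phi_k$. The conclusion follows from the Lusin approximation of $BV$ maps by $C^1$ maps.
\end{proof}

\end{document}
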